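# Sharp bounds for acyclic and degenerate matchings in graphs of bounded maximum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** A matching is $k$-degenerate if its vertices induce a $k$-degenerate graph. For all $k,\Delta\ge1$ we determine the optimal constant $c$ such that every graph of order $n$ and maximum degree at most $\Delta$ without isolated vertices has a $k$-degenerate matching of size at least $n/c$. This proves a conjecture of Fürst and Rautenbach on acyclic matchings for every $\Delta$. It also proves a conjecture of Baste, Fürst and Rautenbach on $k$-degenerate matchings, and gives the exact range of $\Delta$ in which their inequality holds. For $\Delta\ge\max\{12,4k+2\}$ we determine all extremal graphs.

## 1. Introduction

Graphs are finite and simple. A graph is *$k$-degenerate* if its vertices can be ordered so that each has at most $k$ earlier neighbours. For $k\ge1$, a matching $M$ of $G$ is *$k$-degenerate* if $G[V(M)]$ is $k$-degenerate [3]. The 1-degenerate matchings are the *acyclic* matchings of [6]. By convention, a "0-degenerate matching" will mean an induced matching. Let $\nu_k(G)$ be the largest size of a $k$-degenerate matching of $G$.

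Throughout, $G$ has $n$ vertices, maximum degree at most $\Delta$, and no isolated vertex. Put
$$F=\left(\lfloor\Delta/2\rfloor+1\right)\left(\lceil\Delta/2\rceil+1\right).$$
We will often use
$$F=\max_{i\in\mathbb Z}\,i(\Delta+2-i)=\lfloor\Delta^2/4\rfloor+\Delta+1\ge\frac{(\Delta+1)(\Delta+3)}4. \tag{1}$$

### Previous work

Joos [7] proved the sharp bound $\nu_0(G)\ge n/F$ for $\Delta\ge1000$, and remarked that $1000$ can be lowered to $200$. His theorem led to two later conjectures.

**Conjecture A** (Fürst and Rautenbach [5]). For every $\Delta$,
$$\nu_1(G)\ge\min\left\{\frac{2n}{F},\frac n{2\Delta}\right\}.$$

**Conjecture B** (Baste, Fürst and Rautenbach [2]). For every $k\ge1$ and all sufficiently large $\Delta$,
$$\nu_k(G)\ge\frac{(k+1)n}{F}.$$

Conjecture A follows from [5] when $\Delta\le3$. To my knowledge, the best general bounds are those of [2]:
$$\nu_1(G)\ge\frac{6n}{\Delta^2+12\Delta^{3/2}},\qquad
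\nu_k(G)\ge(1-o(1))\frac n{\Delta^2}\cdot\begin{cases}4(k+3)/3,&2\le k\le6,\\ k+4,&k\ge7.\end{cases}$$
Asymptotically, these miss the conjectured values by a factor of $4/3$ for $k=1$, and by a factor tending to $4$ as $k$ grows.

### Results

Define
$$c_0=\max\{F,\,4\Delta-2\},\qquad c_1=\max\left\{\frac F2,\,2\Delta\right\},\qquad c_k=\max\left\{\frac F{k+1},\,\Delta+1\right\}\quad(k\ge2).$$

**Theorem 1.** For all $k\ge0$ and $\Delta\ge1$ we have $\nu_k(G)\ge n/c_k$. For every $k\ge1$ and $\Delta\ge1$, some graph of maximum degree $\Delta$ attains this bound.

The examples are as follows.

- The star $K_{1,\Delta}$ has $n=\Delta+1$ and $\nu_k=1$.
- The graph $K_{\Delta,\Delta}$ has $n=2\Delta$ and $\nu_1=1$.
- For $r\in\{\lfloor\Delta/2\rfloor+1,\lceil\Delta/2\rceil+1\}$, let $J_r$ be obtained from $K_r$ by attaching $\Delta+1-r$ leaves to each vertex, as in [7]. Then $n=F$. Every edge meets the clique, so $\nu_k(J_r)\le k+1$.

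By (1), $F\ge4\Delta$ exactly when $\Delta\ge12$, and $F\ge(k+1)(\Delta+1)$ exactly when $\Delta\ge4k+1$. This gives the following.

**Corollary 2.** Conjectures A and B are true. The inequality of Conjecture B holds for all $G$ if and only if $\Delta\ge12$ (when $k=1$) or $\Delta\ge4k+1$ (when $k\ge2$).

**Theorem 3.** Let $k\ge0$ and $\Delta\ge\max\{12,4k+2\}$. Then $\nu_k(G)=(k+1)n/F$ if and only if every component of $G$ is one of the graphs $J_r$ above.

As a by-product, the case $k=0$ of Theorem 1 lowers the threshold in Joos's theorem to $\Delta\ge11$. His bound is also known for $\Delta=3$ and $\Delta=4$, apart from one exceptional connected graph in each case [8, 9, 10]. We do not settle it for $5\le\Delta\le10$.

### Method

The key idea of [7] is to let a vertex $w$ send charge $1/\deg(w)$ to each neighbour. A vertex that receives much charge has few edges left on which to cause conflicts, and this trade-off produces the product $F$. Joos uses the charge to count the vertices isolated by one greedy step.

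We apply the same charge once, globally, to the vertices missed by a maximum matching of minimum degree sum. The trade-off then holds at every edge of that matching simultaneously. We extract a degenerate submatching by deletion and random-order arguments, in the manner of Caro [4], Wei [11], and Alon, Kahn and Seymour [1]. The main additional difficulty is that two matching edges can be joined by up to four edges.

## 2. Charging a maximum matching

Among the maximum matchings of $G$, choose $M_0$ to minimise $\sum_{v\in V(M_0)}\deg(v)$. The set $W=V(G)\setminus V(M_0)$ is independent.

Give every vertex one unit of charge, and let each $w\in W$ send $1/\deg(w)$ to each of its neighbours. All $n$ units now lie on $V(M_0)$. For each $e\in M_0$ we name its ends $u=u_e$ and $v=v_e$, and define an upper bound $q(e)$ for their total charge.

**Ordinary edges.** Suppose that some end of $e$ has no neighbour in $W$, and name it $u$. Put $\delta=\deg(u)$ and $\ell=|N(v)\cap W|\le\Delta-1$. For $w\in N(v)\cap W$, the matching $M_0-uv+vw$ is maximum, so $\deg(w)\ge\delta$. Thus we may set
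$$q(e)=2+\ell/\delta.$$
An ordinary edge with $\delta=1$ is called *pendant*.

**Triangular edges.** Suppose that both ends have a neighbour in $W$. There is no augmenting path, so $N(u)\cap W=N(v)\cap W=\{w\}$ for a single vertex $w$. Put $\delta=\deg(w)\ge2$. The same exchange gives $\deg(u),\deg(v)\le\delta$. Set
$$q(e)=2+2/\delta\le3.$$

Write $q(M)=\sum_{e\in M}q(e)$. Then $q(M_0)\ge n$, so Theorem 1 follows from the next statement.

**Proposition 4.** Every $M\subseteq M_0$ contains a $k$-degenerate matching of size at least $q(M)/c_k$. If $\Delta\ge\max\{12,4k+2\}$ and $M$ has a non-pendant edge, then it contains one of size greater than $q(M)/c_k$.

Fix $M\subseteq M_0$ and $e\in M$. Let $a=a(e)$ and $b=b(e)$ be the numbers of neighbours of $u_e$ and $v_e$, respectively, in $V(M)\setminus e$. Put $d=d(e)=a+b$. The numbers $a,b,d$ depend on $M$, whereas $q,\delta,\ell$ do not. By construction,
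$$\begin{aligned}
&a\le\delta-1,\quad b\le\Delta-1-\ell,\quad q\le2+\ell\le\Delta+1-b&&\text{if $e$ is ordinary},\\
&a,b\le\delta-2&&\text{if $e$ is triangular}.
\end{aligned}\tag{2}$$
In both cases $q\le\Delta+1$.

Let $\gamma\ge1$. For an ordinary edge, (2) and the AM–GM inequality give
$$q(d+\gamma)\le\frac{(2\delta+\ell)(\Delta+\delta+\gamma-2-\ell)}{\delta}\le\frac{(\Delta+3\delta+\gamma-2)^2}{4\delta}. \tag{3}$$
Here and below, $q(d+\gamma)$ denotes the product of $q$ and $d+\gamma$. Both bounds in (3) are convex in $\delta>0$, since each is an affine function plus a nonnegative multiple of $1/\delta$. For a triangular edge,
$$q(d+\gamma)\le\left(2+\frac2\delta\right)(2\delta-4+\gamma)=4\delta+2\gamma-4+\frac{2(\gamma-4)}\delta. \tag{4}$$

**Lemma 5.** Every edge of $M$ satisfies $q(d+1)\le\max\{F,4\Delta-2\}$. A pendant edge satisfies $q(d+1)\le F$. If $\Delta\ge12$, a non-pendant edge satisfies $q(d+1)<F$.

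*Proof.* Take $\gamma=1$. At $\delta=1$, the middle term of (3) is $(2+\ell)(\Delta-\ell)\le F$. At $\delta=\Delta$, it is $4\Delta-2-\ell(\ell+1)/\Delta$. The claims for ordinary edges follow by convexity, using $4\Delta-2<F$ for $\Delta\ge12$. For triangular edges, (4) is less than $4\Delta-2$. ∎

## 3. The cases $k=0$ and $k\ge3$

Call two edges of $M$ *neighbours* if an edge of $G$ joins them. An edge $e$ has at most $d(e)$ neighbours.

**Proof of Proposition 4 for $k=0$.** Order $M$ uniformly at random and keep the edges that precede all their neighbours. They form an induced matching of expected size at least $\sum_e1/(d(e)+1)$. Both assertions follow from Lemma 5. ∎

For $k\ge3$ we extend the Alon–Kahn–Seymour bound [1] from single vertices to blocks of at most two vertices. Put
$$\varphi(d)=\min\left\{1,\frac{k+1}{d+1}\right\}.$$

**Lemma 6.** Let $k\ge3$. Let the vertex set of a graph $H$ be partitioned into blocks $B_i$ $(i\in I)$ of size at most two, with empty blocks allowed. Let $d_i$ be the number of edges with exactly one end in $B_i$. Then there is $J\subseteq I$ such that $\bigcup_{i\in J}B_i$ induces a $k$-degenerate graph and $|J|\ge\sum_{i\in I}\varphi(d_i)$.

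*Proof.* We use induction on $|V(H)|$. If $H$ has no vertices, take $J=I$.

If some vertex has degree at most $k$, delete it from $H$ and from its block. No $d_i$ increases. The set $J$ given by induction also works for $H$, because the deleted vertex can be placed last in the order.

So assume that $H$ has minimum degree at least $k+1$. Then $d_i\ge k+1$ if $|B_i|=1$, and $d_i\ge2k$ if $|B_i|=2$. Choose a block $B_0$ for which $D=d_0$ is largest. For $i\ne0$, let $m_i$ be the number of edges between $B_0$ and $B_i$. We claim that
$$\varphi(d_i-m_i)-\varphi(d_i)\ge\frac{m_i(k+1)}{D(D+1)}. \tag{5}$$

This is trivial if $m_i=0$. If $m_i\ge1$ and $d_i-m_i\ge k$, the left side equals
$$\frac{m_i(k+1)}{(d_i-m_i+1)(d_i+1)},$$
and (5) follows from $d_i\le D$.

In the remaining case $m_i\ge1$ and $d_i-m_i<k$, which forces $m_i\ge2$. One of the two blocks therefore has size two, so $D\ge2k$.

- If $|B_i|=1$, then $m_i=2$ and $d_i=k+1$. The left side of (5) is $1/(k+2)$, and the right side is at most $(k+1)/(k(2k+1))$.
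- If $|B_i|=2$, then $m_i\le4$ and $d_i\ge2k$. The left side is at least $k/(2k+1)$, and the right side is at most $2(k+1)/(k(2k+1))$.

In both cases the required comparison is equivalent to $k^2\ge2k+2$, which holds for $k\ge3$. This proves (5).

Since $\sum_{i\ne0}m_i=D$, the right sides of (5) sum to $(k+1)/(D+1)=\varphi(D)$. Hence discarding the block $B_0$, together with its index, does not decrease $\sum_i\varphi(d_i)$. Induction completes the proof. ∎

**Proof of Proposition 4 for $k\ge3$.** Apply Lemma 6 to $G[V(M)]$, with the edges of $M$ as blocks. We have $q\le\Delta+1\le c_k$, and Lemma 5 gives $q(d+1)\le(k+1)c_k$. Thus $\varphi(d(e))\ge q(e)/c_k$ for every $e$.

If $\Delta\ge\max\{12,4k+2\}$, then $c_k>\Delta+1$, and Lemma 5 makes this inequality strict for non-pendant edges. ∎

## 4. Random orders for $k=1$ and $k=2$

Fix $e=uv\in M$. Let $\Gamma(e)$ be its set of neighbours in $M$, and put $N=|\Gamma(e)|$.

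A set $A\subseteq\Gamma(e)$ has *type* $(x,y)$ if $u$ has $x$ neighbours in $V(A)$ and $v$ has $y$ neighbours in $V(A)$. Its *weight* is $\omega(A)=x+y$. We use the same terms for a single neighbour of $e$. Weights are additive, and $\omega(\Gamma(e))=d$.

Call $A$ *safe* if
$$\max\{x,y\}\le k\quad\text{and}\quad\min\{x,y\}\le k-1.$$
Subsets of safe sets are safe. As observed in [3], $e$ can be added to any $k$-degenerate submatching of $M-e$ in which its neighbours form a safe set. Indeed, append to the vertex order first the end with the larger count, and then the other end.

Order $M$ uniformly at random, and *accept* an edge if the set of all its earlier neighbours is safe. The accepted edges form a $k$-degenerate matching. The probability that $e$ is accepted is
$$P=P(e)=\sum_{A\text{ safe}}\pi_{|A|},\qquad \pi_j=\frac{j!\,(N-j)!}{(N+1)!}. \tag{6}$$
We set $\pi_j=0$ for $j>N$.

Write $c=c_k$. It suffices to show that $c\sum_eP(e)\ge q(M)$, with strict inequality for the second assertion of Proposition 4. Call $e$ *deficient* if $q(e)>cP(e)$. Its *deficit* is then $q(e)-cP(e)$.

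## 5. The case $k=1$

Here $2c=\max\{F,4\Delta\}$. We prove Proposition 4 by induction on $|M|$.

Suppose that $q(e)+q(\Gamma(e))<c$ for some $e$. Delete $e$ and its neighbours, apply induction, and add $e$ back. The resulting matching has size greater than $q(M)/c$. So we may assume that
$$q(e)+q(\Gamma(e))\ge c\qquad\text{for all }e\in M. \tag{7}$$

**Step 1: acceptance probabilities.** The safe sets are the empty set and the singletons of weight one. Suppose that $N\ge1$ and that $s$ neighbours have weight one. Then
$$P=\frac{N+s}{N(N+1)},\qquad d\ge2N-s.$$
We have the identities
$$\begin{aligned}(N+s)(2N-s+2)-2N(N+1)&=s(N-s+2),\\ (N+s)(2N-s+1)-2N(N+1)&=(s-1)(N-s).\end{aligned}$$
Therefore
$$P\ge\frac2{d+2}\ \text{ always},\qquad P\ge\frac2{d+1}\ \text{ if }s\ge1. \tag{8}$$
If $N=0$, then $P=1$, so the first bound still holds and $e$ is not deficient.

**Step 2: deficient edges are pendant.** By (3) and (4), $q(d+2)$ is at most $(\Delta+3\delta)^2/(4\delta)$ for an ordinary edge, and at most $4\Delta$ for a triangular edge.

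If $\Delta\le9$, convexity gives
$$q(d+2)\le\max\{(\Delta+3)^2/4,\,4\Delta\}=4\Delta.$$
By (8) no edge is deficient, and we are done.

From now on let $\Delta\ge10$. For a non-pendant edge, convexity and (1) give
$$q(d+2)\le\max\{(\Delta+6)^2/8,\,4\Delta\}\le2c, \tag{9}$$
and the last inequality is strict for $\Delta\ge12$. So only pendant edges can be deficient.

**Step 3: the structure of a deficient edge.** Let $e$ be deficient. By Lemma 5 and (8), it has $s=0$. Since $a=0$, all its $N\ge1$ neighbours have type $(0,2)$. Thus $b=2N$ and $P=1/(N+1)$.

Put $z=\Delta+1-2N$, so that $2\le q(e)\le z$. Then
$$(q(e)-1)(2N+2)\le(z-1)(\Delta+3-z)\le F\le2c.$$
Hence the deficit of $e$ is at most $1$.

Deficiency also gives $z(\Delta+3-z)>2c\ge4\Delta$. This forces $z\ge5$, that is, $N\le(\Delta-4)/2$. By (1), we have $c-\Delta-1\ge(\Delta+1)(\Delta-5)/8$. So (7) yields a neighbour $f$ of $e$ with
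$$q(f)\ge\frac{c-z}{N}=2+\frac{c-\Delta-1}{N}\ge2+\frac{(\Delta+1)(\Delta-5)}{4(\Delta-4)}>2+\frac{\Delta-1}4. \tag{10}$$
Assign $e$ to one such $f$.

**Step 4: paying the deficits.** Let $f$ be an edge to which $m\ge1$ deficient edges are assigned. By (10), $q(f)>3$, so $f$ is ordinary. Its parameters satisfy $\ell/\delta>(\Delta-1)/4$, and hence $\delta\le3$.

For each assigned edge $e$, the vertex $v_e$ is adjacent to $u_f$. Thus $m\le\delta-1$, and so $\delta\in\{2,3\}$. By (2),
$$(q(f)+m)(d(f)+2)\le\left(1+\delta+\frac\ell\delta\right)(\Delta+\delta-\ell).$$
The right side decreases in $\ell$ for $\ell\ge(\Delta-\delta^2)/2$. If $\delta=2$, then $\ell\ge\Delta/2$ by integrality. If $\delta=3$, then $\ell\ge3(\Delta-1)/4$. Consequently
$$(q(f)+m)(d(f)+2)\le\max\left\{\frac{(\Delta+12)(\Delta+4)}8,\ \frac{(\Delta+15)^2}{16}\right\}<2c. \tag{11}$$

To check the last inequality, note that the maximum is $625/16<40$ for $\Delta=10$, and $345/8<44$ for $\Delta=11$. For $\Delta\ge12$, both terms are less than $(\Delta+1)(\Delta+3)/4$, because $\Delta^2-8\Delta-42>0$ and $3\Delta^2-14\Delta-213>0$.

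By (8) and (11), $cP(f)>q(f)+m$. So the surplus of $f$ exceeds the total deficit assigned to it. Summing over $M$ gives $c\sum_eP(e)\ge q(M)$. If $\Delta\ge12$ and $M$ has a non-pendant edge, then (9) and (11) make this strict. ∎

## 6. The case $k=2$

Here $c=\Delta+1$ for $\Delta\le9$. For $\Delta\ge10$, taking $i=6$ in (1) gives
$$c=F/3\ge2\Delta-8. \tag{12}$$
A set is safe exactly when it has weight at most $3$ and its type is neither $(3,0)$ nor $(0,3)$.

### 6.1 A probability estimate

**Lemma 7.** Let $\eta=\max\{0,\Delta-9\}$ and $e\in M$.

(a) We have $P\ge\dfrac4{d+4+\eta}$.

(b) If $3\le\Delta\le9$ and $d=2\Delta-3$, then $P\ge\dfrac{2\Delta+1}{\Delta(\Delta+1)}$.

*Proof.* For $A\subseteq\Gamma(e)$, put $g(A)=4-\omega(A)$ if $A$ is safe, and $g(A)=0$ otherwise. Then
$$4=\sum_{A\text{ safe}}\pi_{|A|}\Bigl(g(A)+\sum_{f\in\Gamma(e)\setminus A}\bigl(g(A)-g(A+f)\bigr)\Bigr). \tag{13}$$
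Indeed, the coefficient of $g(\emptyset)$ on the right is $(N+1)\pi_0=1$. For a safe set $B$ of size $j\ge1$, the coefficient of $g(B)$ is $(N-j+1)\pi_j-j\pi_{j-1}=0$.

For safe $A$, let $X(A)$ count the neighbours $f\notin A$ for which $A+f$ has type $(3,0)$ or $(0,3)$. For such $f$ we have $g(A)-g(A+f)=\omega(f)+1$. For every other $f\notin A$ we have $g(A)-g(A+f)\le\omega(f)$. The bracket in (13) is therefore at most $d+4-2\omega(A)+X(A)$, and so
$$(d+4)P\ge4+S,\qquad\text{where } S=\sum_{A\text{ safe}}\pi_{|A|}\bigl(2\omega(A)-X(A)\bigr). \tag{14}$$

The empty set contributes $0$ to $S$. Call a safe set *mixed* if both coordinates of its type are positive. A mixed set $A$ has $X(A)=0$ and contributes at least $4\pi_{|A|}$.

Let $S_u$ be the total contribution of the sets of types $(1,0)$ and $(2,0)$, and define $S_v$ symmetrically. Suppose that $e$ has $s=s_u$ neighbours of type $(1,0)$ and $t$ neighbours of type $(2,0)$. Then $s+2t\le\Delta-1\le8+\eta$, and
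$$S_u=\pi_1\bigl(s(2-t)+t(4-s)\bigr)+\pi_2\binom s2(6-s).$$
If $s\ge2$, then $\pi_2=2\pi_1/(N-1)$. Thus $\pi_2\binom s2\le s\pi_1$ in all cases. It follows that $S_u\ge\pi_1R$, where
$$R=2s+4t-2st-s\max\{0,s-6\}.$$
We bound $R$ in three ranges.

- If $s\le2$, then $R=2s+2t(2-s)\ge2s$.
- If $3\le s\le6$, then $R=4-(s-2)(2t-2)\ge4-(s-2)(6+\eta-s)=(s-4)^2-\eta(s-2)$.
- If $s\ge7$, then $R=4t+s(8-s-2t)\ge-\eta s$.

Hence $S_u\ge-\eta\pi_1s_u$. Symmetrically, $S_v\ge-\eta\pi_1s_v$, where $s_v$ counts the neighbours of type $(0,1)$. By (6), $\pi_1(s_u+s_v)\le P$. So $S\ge-\eta P$, and (14) gives (a).

For (b) we have $\eta=0$, so $S_u,S_v\ge0$. Since $(2\Delta+1)^2=4\Delta(\Delta+1)+1$, by (14) it suffices to prove
$$S\ge\frac1{\Delta(\Delta+1)}. \tag{15}$$
We have $\pi_1=1/(N(N+1))$ and $N\le2\Delta-3$. Hence (15) holds whenever $S\ge4\pi_1$. In particular it holds if $e$ has a neighbour of weight three, since that neighbour forms a mixed safe set.

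Otherwise $s_u+s_v$ is odd, because $d$ is odd. By symmetry, assume that $s=s_u$ is odd. Then $R\ge2$. For $s=1$ this was shown above. For $s\in\{3,5\}$, the number $R$ is positive and even. For $s=7$, we have $t=0$ and $R=7$. Thus $S_u\ge2\pi_1$.

If $N\le4\Delta/3$, then $N(N+1)\le2\Delta(\Delta+1)$, and (15) follows.

If $N>4\Delta/3$, then more than $N/4$ neighbours of $e$ send no edge to $u$. Each of them forms a mixed safe pair with a fixed neighbour of type $(1,0)$. These pairs contribute at least $N\pi_2\ge2\pi_1$ in total. So $S\ge4\pi_1$, and (15) follows again. ∎

### 6.2 Triangular edges, and ordinary edges with $\delta\ge3$

We show that none of these edges is deficient.

**Suppose that $\Delta\le9$.** By Lemma 7(a), it suffices to have $q(d+4)\le4\Delta+4$. For triangular edges this follows from (4).

For an ordinary edge with $3\le\delta\le\Delta-1$, we have $4\le\Delta\le9$. Then (3) and convexity give
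$$q(d+4)\le\max\left\{\frac{(\Delta+11)^2}{12},\ \frac{(4\Delta-1)^2}{4(\Delta-1)}\right\}\le4\Delta+4.$$

For $\delta=\Delta$, the middle term of (3) equals $4\Delta+4+\ell(2-\ell)/\Delta$. This suffices unless $\ell=1$. In that case $q=2+1/\Delta$ and $d\le2\Delta-3$. If $d\le2\Delta-4$, then $q(d+4)\le4\Delta+2$. If $d=2\Delta-3$, then Lemma 7(b) gives $cP\ge q$ directly.

**Suppose that $\Delta\ge10$.** Take $\gamma=4+\eta=\Delta-5$. For an ordinary edge with $\delta\ge3$, (3) gives
$$q(d+\gamma)\le\max\left\{\frac{(\Delta+1)^2}3,\ \frac{(5\Delta-7)^2}{4\Delta}\right\}<4c.$$
The first term is less than $4c$ by (1). The second is less than $4c$ by (12), since $7\Delta^2-58\Delta-49>0$.

For a triangular edge, (4) is convex in $\delta$ because $\gamma\ge4$. Hence
$$q(d+\gamma)\le\max\{3\Delta-15,\ 6\Delta-12-18/\Delta\}<8\Delta-32\le4c.$$
In both cases Lemma 7(a) gives the strict inequality $cP>q$.

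### 6.3 Ordinary edges with $\delta\le2$

Here $a\le1$, so a set of type $(x,y)$ is safe exactly when $y\le2$. By (2), the edge is not deficient provided that
$$cP\ge\Delta+1-b. \tag{16}$$
If $b\le2$, then $P=1$ and (16) holds. So let $b\ge3$.

Only the neighbours of $e$ that send an edge to $v$ affect acceptance. Suppose that there are $r$ of them, and that $t$ of these send two edges to $v$. Then $b=r+t$, $r\ge2$, and
$$P=\frac1{r+1}\left(2+\frac{(r-t)(r-t-1)}{r(r-1)}\right).$$
Consequently
$$(r+1)\bigl((b+1)P-3\bigr)=t\left(3-\frac{(2r-t-1)(r+t+1)}{r(r-1)}\right).$$

The right side vanishes for $t=0$. It is nonnegative for $r\ge4$, since then
$$(2r-t-1)(r+t+1)\le9r^2/4\le3r(r-1).$$
By substitution, it is also nonnegative for $(r,t)=(2,2),(3,2),(3,3)$. In all these cases $P\ge3/(b+1)$, and (16) follows from $(b+1)(\Delta+1-b)\le F\le3c$.

Two cases remain:
$$t=1,\ b=3,\ P=\tfrac23\qquad\text{and}\qquad t=1,\ b=4,\ P=\tfrac7{12}. \tag{17}$$
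In both, (16) holds for $\Delta\le8$ because $c=\Delta+1$, and for $\Delta\ge10$ by (12).

Thus no edge is deficient when $\Delta\ne9$. This proves the first assertion of Proposition 4 for these $\Delta$.

For the second assertion, let $\Delta\ge12$. By Section 6.2, it remains to show $cP>q$ for ordinary edges with $\delta=2$. For such an edge,
$$cP\ge\Delta+1-b\ge2+\ell\ge2+\ell/2=q.$$
Equality throughout would force $\ell=0$ and $b=\Delta-1$. But then $cP\ge3c/\Delta>2=q$.

### 6.4 The case $\Delta=9$

Here $c=10$, and we use induction on $|M|$.

Every deficient edge $e$ is as in (17). Since $q(e)\le10-b\le7$, its deficit is at most
$$\max\{7-20/3,\ 6-35/6\}=1/3.$$
Assign $e$ to its unique neighbour $f$ that sends two edges to $v_e$.

Suppose that $q(f)\le3$ for some such pair. Apply induction to $M\setminus\{e,f\}$. The set $\Gamma(e)\setminus\{f\}$ is safe, so we can add $e$ to the resulting matching. As $q(e)+q(f)\le10$, we are done.

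Otherwise, let $f$ be any edge to which $m\ge1$ deficient edges are assigned. Then $q(f)>3$, so $f$ is ordinary, and its parameters satisfy $j:=\ell-\delta\ge1$. For each assigned edge $e$, the vertex $v_e$ is adjacent to both ends of $f$. By (2),
$$m\le\delta-1,\qquad 2m\le d(f)\le7-j,\qquad q(f)\le3+\frac j{m+1}.$$
In particular $m\le3$, and Lemma 7(a) gives $10P(f)\ge40/(11-j)$. We claim that $10P(f)\ge q(f)+m/3$.

- If $m=1$, then $(q(f)+\frac13)(11-j)\le(20+3j)(33-3j)/18\le53^2/72<40$.
- If $m=2$, then $(q(f)+\frac23)(11-j)\le(121-j^2)/3\le40$.
- If $m=3$, then $j=1$ and $f$ has exactly three neighbours, all of type $(1,1)$. Thus $10P(f)=5$, while $q(f)+1\le17/4$.

So the surplus of $f$ covers the deficits assigned to it, and $10\sum_eP(e)\ge q(M)$.

This completes the proof of Proposition 4, and hence of Theorem 1. ∎

## 7. The extremal graphs

**Proof of Theorem 3.** In this range, $c=c_k=F/(k+1)>\Delta+1$. By Theorem 1 and the upper bound $\nu_k(J_r)\le k+1$, disjoint unions of the graphs $J_r$ attain equality.

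Conversely, suppose that $\nu_k(G)=n/c$, and take $M=M_0$. By Proposition 4, $q(M_0)=n$ and every edge of $M_0$ is pendant. So each $q(e)=2+\ell$ equals the actual charge on $e$, which means that every vertex of $W$ is a leaf.

Let $H$ be the subgraph induced by the vertices $v_e$. Then $G$ is obtained from $H$ by attaching $q(e)-1$ leaves to each $v_e$, and $v_e$ has degree $b(e)$ in $H$.

Order $V(H)$ uniformly at random, and call a vertex *good* if it has at most $k$ earlier neighbours. The edges of $M_0$ at good vertices form a $k$-degenerate matching. By Lemma 5, $v_e$ is good with probability
$$\min\left\{1,\frac{k+1}{b(e)+1}\right\}\ge\frac{q(e)}c.$$
Since $\nu_k(G)=q(M_0)/c$, equality holds for every $e$, and every order has the same number of good vertices.

As $q(e)<c$, equality gives $q(e)(b(e)+1)=F$. Together with (1) and (2), this forces
$$q(e)=\Delta+1-b(e),\qquad b(e)\in\{\lfloor\Delta/2\rfloor,\lceil\Delta/2\rceil\}.$$
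In particular, $H$ has minimum degree at least $k+1$. It remains to show that every component of $H$ is complete.

Suppose that $xyz$ is an induced path in $H$. Choose $k$ neighbours of $x$ in $H$ other than $y$. By adding $z$ if necessary, we obtain a set $Q\subseteq V(H)\setminus\{x,y\}$ with
$$|Q\cap N(x)|=k,\qquad |Q\cap N(y)|\ne k.$$
Take an order that begins with $Q,x,y$, and interchange $x$ and $y$. The vertex $x$ ceases to be good, and no other vertex changes its status. This changes the number of good vertices, a contradiction. ∎

**Remark.** A matching of the size guaranteed by Theorem 1 can be found in polynomial time. Finding $M_0$ is a weighted matching problem. The proof of Lemma 6 and the reductions in Sections 5 and 6.4 are explicit. The random orders can be derandomised by conditional expectations: given an initial segment of the order, each acceptance probability is a sum like (6) over sets of at most three edges.
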